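\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title{Strong unique continuation for nonstationary\\ Stokes and Navier--Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a weak solution of a nonstationary Stokes system with variable viscosity and singular lower order terms is zero if, at almost every time, its velocity vanishes to infinite order at one point. The point may move along any $C^\alpha$ curve with $\alpha>1/2$. No uniformity in time and no condition on the pressure are required. In particular, two bounded Navier--Stokes flows with the same force coincide if they agree in this sense. We also bound the vanishing order. Two examples show that a set of times of positive measure does not suffice, and that the isotropy of the viscosity at the point cannot be dropped.
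\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and $\Omega_T=\Omega\times(0,T)$. We study the zeros of the velocity $u$ in the Stokes system
\begin{equation}\label{stokes}
\begin{cases}
u_t-\dv(ADu)+\nabla\pi=f+\dv G&\text{in }\Omega_T,\\
\dv u=g&\text{in }\Omega_T.
\end{cases}
\end{equation}
Here $\dv(ADu)=D_i(a^{ij}(x,t)D_ju)$, repeated indices are summed, and $f$, $G$, $g$ are lower order terms dominated by $u$ and $Du$. The basic example is the difference of two solutions of the Navier--Stokes system
\begin{equation}\label{ns}
v_t-\Delta v+\dv(v\otimes v)+\nabla p=\mathcal F,\qquad \dv v=0
\end{equation}
with the same force $\mathcal F$. Variable $A$ and nonzero $g$ occur for fluids with variable viscosity and density.

For a scalar parabolic equation, a zero of infinite order at one point and one time forces the solution to vanish at that time (see \cite{AV,EF,KT}). Stokes systems behave differently. Serrin \cite{S} observed that the gradient of a harmonic function, multiplied by an arbitrary function of time, is a solution. Through the lower order terms such a field acts on the vorticity as a control, and it can produce zeros of infinite order at many times. The strong unique continuation problem for \eqref{stokes} is therefore whether a nonzero solution can keep a zero of infinite order throughout a time interval.

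We show that it cannot. The proof uses the parabolic equation for the vorticity and the elliptic equation that recovers $Du$ from it. First, an iteration which gains a fixed power of the radius in each step turns vanishing at almost every time into vanishing of space-time norms. Second, a Carleman estimate shows that these norms decay at most polynomially. In this estimate the parabolic equation loses exactly the power of the large parameter that the elliptic equation gains, so the lower order terms have to be absorbed by the convexity of the weight. The cutoff in time is raised to a power equal to the large parameter, and its error then cancels the singularity of the weight.

Unique continuation from an open set, for constant viscosity and bounded lower order coefficients, is due to Fabre and Lebeau \cite{FL} and Fabre \cite{F}. Quantitative versions are in \cite{B,ILY}. For stationary systems, strong unique continuation was proved by Regbaoui \cite{R}, and Lin, Uhlmann and Wang \cite{LUW} bounded the vanishing order of the velocity alone. For \eqref{ns} with a Gevrey force, Ignatova and Kukavica \cite{IK} showed that differences of solutions have finite vanishing order, using the same singular weight for the Laplacian and the heat operator. \c Caml\i yurt and Kukavica \cite{CK} obtained expansions at zeros of finite order.

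The closest work is that of Lin and Wang \cite{LW}. For nonstationary systems with singular lower order terms, they prove three-cylinder inequalities and a lower bound for the space-time norm of $u$ on cylinders of radius $r$ around a fixed point. As we recall it, their bound has the form $\exp(-C|\log r|^3)$, which does not exclude zeros of infinite order.\footnote{The text of \cite{LW} was not available to us for checking this form. No proof below depends on it.} The bound proved here is a power of $r$. To our knowledge, vanishing without uniformity in time, moving points, and viscosities that are only $C^{1/2}$ in time have not been treated before.

\medskip
Fix a curve $\gamma:(0,T)\to\Omega$ and put $d(x,t)=|x-\gamma(t)|$. By a weak solution we mean that $u,Du\in L_{2,loc}(\Omega_T)$, $f,G,g\in L_{1,loc}(\Omega_T)$, and \eqref{stokes} holds for some distribution $\pi$. Our hypotheses involve constants $\lambda,\eps\in(0,1]$ and $M>0$.

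\medskip
$(\mathbf H_1)$ Ellipticity: $A$ is symmetric and $\lambda|\xi|^2\le A\xi\cdot\xi\le\lambda^{-1}|\xi|^2$.

\smallskip
$(\mathbf H_2)$ Regularity:
\[
|A(x,t)-A(y,s)|\le M\big(|x-y|+|t-s|^{1/2}\big),\qquad |\gamma(t)-\gamma(s)|\le M|t-s|^{(1+\eps)/2}.
\]

$(\mathbf H_3)$ Isotropy on the curve: $A(\gamma(t),t)=\nu(t)\Id$ for a scalar function $\nu$.

\smallskip
$(\mathbf H_4)$ Lower order terms:
\[
|f|\le M\big(d^{\eps-1}|Du|+d^{\eps-2}|u|\big),\qquad |G|+|g|\le Md^{\eps-1}|u|.
\]

A function $v(x)$ \emph{vanishes to infinite order} at $x_0$ if $\|v\|_{L_2(B_r(x_0))}=O(r^N)$ as $r\to0$, for every $N$. The following are our main results; the notation is listed at the end of this section.

\begin{theorem}\label{main}
Let $u$ be a weak solution of \eqref{stokes} and assume $(H_1)$--$(H_4)$. If $u(\cdot,t)$ vanishes to infinite order at $\gamma(t)$ for almost every $t\in(0,T)$, then $u=0$ in $\Omega_T$.
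\end{theorem}

\begin{theorem}\label{order}
Let $u$ be a weak solution of \eqref{stokes} and assume $(H_1)$--$(H_4)$. There are $\theta,R_0\in(0,1)$ and $C$, depending only on $n,\lambda,M,\eps$, with the following property. Write $J_R=(t_0-R^2,t_0+R^2)$. If $R\le R_0$, $\Sigma_R(J_R)\subset\subset\Omega_T$ and $u\not\equiv0$ in $\Sigma_{\theta R}(J_{\theta R})$, then for $0<r\le\theta R$,
\begin{equation}\label{lower}
\|u\|_{\Sigma_r(J_R)}\ge\Big(\frac rR\Big)^{C\mathcal N}\|u\|_{\Sigma_R(J_R)},\qquad
\mathcal N=1+\log\frac{\|u\|_{\Sigma_R(J_R)}}{\|u\|_{\Sigma_{\theta R}(J_{\theta R})}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $v^1,v^2\in L_\infty(\Omega_T)$ be distributional solutions of \eqref{ns} with the same force, and let $\gamma\in C^\alpha((0,T);\Omega)$ with $1/2<\alpha\le1$. If $(v^1-v^2)(\cdot,t)$ vanishes to infinite order at $\gamma(t)$ for almost every $t$, then $v^1=v^2$ in $\Omega_T$.
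\end{corollary}

\begin{theorem}\label{ex}
(i) For every $\eta\in(0,1)$ there are a compact set $E\subset[0,1]$ with $|E|\ge1-\eta$ and two bounded smooth solutions $v^1,v^2$ of \eqref{ns} in $\R^n\times[0,1]$, with the same smooth force, such that $v^1=v^2$ on $\{x_2\le0\}\times E$ but $v^1(\cdot,t)\not\equiv v^2(\cdot,t)$ for every $t$.

(ii) Let $A$ be a constant symmetric positive definite matrix which is not a multiple of $\Id$. In some ball about $0$ there are smooth time-independent $u$, $\pi$ and a smooth matrix $V$ with
\[
-\dv(ADu)+\nabla\pi=Vu,\qquad\dv u=0,
\]
such that $u$ vanishes to infinite order at $0$ and $0\in\operatorname{supp}u$.
\end{theorem}

\begin{remark}
(i) Bounded lower order coefficients satisfy $(H_4)$ for every curve, and a scalar viscosity $A=\mu(x,t)\Id$ satisfies $(H_3)$ for every curve.

(ii) The symmetric gradient is covered, since $D_j(\mu D_iu_j)=D_i\dv(\mu u)-D_j(u_jD_i\mu)$. So is a system with $(\varrho u)_t$ in place of $u_t$, if the density $\varrho$ lies between positive constants and is as regular as $A$. Indeed, $\varrho u$ then solves a system of the form \eqref{stokes}.

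(iii) We do not know whether the exponent $1/2$ for the curve is optimal.
\end{remark}

Section 2 contains the tools and a normalization. Theorem \ref{order} is proved in Section 3, and Theorem \ref{main} and Corollary \ref{cor} in Section 4. The examples are constructed in Section 5.

\medskip
\noindent\textbf{Notations:}

$Q_r(x,t):=B_r(x)\times(t-r^2,t+r^2)$; the center is often omitted.

$\Sigma_r(J):=\{(x,t):t\in J,\ d(x,t)<r\}$; \ $\Sigma_r:=\Sigma_r((-2,2))$.

$\|\cdot\|_E$: the norm of $L_2(E)$. Without a subscript it is taken over all of space-time.

$D$: the spatial gradient; \ $\omega:=\nabla\times u:=(D_ju_i-D_iu_j)_{n\times n}$; \ $\Psi:=|u|/d+|Du|$.

$\dv^jF:=\sum_{|\alpha|=j}D^\alpha F^\alpha$ for a family $F=(F^\alpha)$.

$\mathcal H_\sigma:=\sigma\partial_t-\Delta$, where $\sigma\in\{0,1\}$.

\section{Preliminary}

We begin with three standard facts.

\begin{lemma}\label{const}
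(i) For $F\in L_2(\R^{n+1})$ there is $z$ with $\mathcal H_\sigma z=\dv^2F$ and $\|z\|\le C\|F\|$.

(ii) If $\mathcal H_\sigma y=0$ in $Q_{2r}$, then
$\int_{-r^2}^{r^2}\sup_{B_r}|D^jy|^2\,dt\le C_jr^{-n-2j}\|y\|_{Q_{2r}}^2$.

(iii) If $y=\dv F$ and $\mathcal H_\sigma y=\dv^2F_2+\dv F_1$ in $Q_{2r}$, with $F,F_1,F_2\in L_2(Q_{2r})$, then $y\in L_2(Q_r)$ and
\[
\|y\|_{Q_r}\le C\big(\|F_2\|_{Q_{2r}}+r\|F_1\|_{Q_{2r}}+r^{-1}\|F\|_{Q_{2r}}\big).
\]
The constants depend only on $n$ and $j$.
\end{lemma}

Part (i) is Plancherel's theorem, and (ii) is the interior estimate for caloric or harmonic functions. For (iii), write $F_1$ as the $x_1$-derivative of its primitive, subtract the solution given by (i), and estimate the caloric or harmonic remainder in the interior by its $L_2(W_2^{-1})$ norm. For $\sigma=1$ this is the case $p=2$ of \cite[Lemma 2.5(iii)]{DLW}.

\begin{lemma}\label{w22}
Let $\cA$ satisfy $(H_1)$ and $r|D\cA|\le1$ in $Q_{2r}$. If $\psi,y\in L_2(Q_{2r})$ and $-\sigma\psi_t-\dv(\cA D\psi)=y$ in distributions, then $\sigma\psi_t,D\psi,D^2\psi\in L_2(Q_r)$ and
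\[
\|D^2\psi\|_{Q_r}+r^{-1}\|D\psi\|_{Q_r}\le C(n,\lambda)\big(\|y\|_{Q_{2r}}+r^{-2}\|\psi\|_{Q_{2r}}\big).
\]
\end{lemma}

To see this, mollify in $x$. By Friedrichs' lemma the commutator is the divergence of a field bounded in $L_2$, so the energy inequality gives $D\psi\in L_{2,loc}$. Difference quotients in $x$ give the rest. The next lemma follows from Vitali's covering lemma.

\begin{lemma}\label{cover}
Let $\ell$ be positive and bounded on $E\subset\R^{n+1}$, with $|\ell(x,t)-\ell(y,s)|\le\frac1{100}(|x-y|+|t-s|^{1/2})$. Then $E$ is covered by countably many cylinders $Q_{\ell(P)}(P)$, $P\in E$, such that each point lies in at most $C(n)$ of the cylinders $Q_{4\ell(P)}(P)$.
\end{lemma}

Of \eqref{stokes} we shall use only the consequence
\begin{equation}\label{vort}
\omega_t=\nabla\times\big(\dv(ADu+G)+f\big),\qquad\dv u=g,
\end{equation}
together with the identity
\begin{equation}\label{divcurl}
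\Delta v=\dv(\nabla\times v)+\nabla\dv v.
\end{equation}

\begin{definition}\label{normal}
Let $\delta>0$ be small. We call $u$ a \emph{normalized solution} if $u,Du\in L_2(\Sigma_2)$, \eqref{vort} holds in $\Sigma_2$, $A$ is symmetric, $A(\gamma(t),t)=\Id$, and $(H_2)$, $(H_4)$ hold with $M=\delta$.
\end{definition}

Under $(H_1)$--$(H_4)$ this can always be arranged locally. Take $\int_{t_0}^t\nu$ as the new time, which divides $A,f,G$ by $\nu$. This is allowed in \eqref{vort}, and it changes $M$ by a bounded factor because $\nu\in C^{1/2}$ and $\lambda\le\nu\le\lambda^{-1}$. Then dilate parabolically so that $\sqrt\lambda R/2$ becomes the unit of length. The new tube $\Sigma_2$ lies in the image of $\Sigma_R(J_R)$, and the new value of $M$ is at most $CR^\eps$. Hence $u$ becomes normalized if $R$ is small in terms of $\delta,n,\lambda,M,\eps$.

For a normalized solution, $G_0=G+(A-\Id)Du$ satisfies
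\begin{equation}\label{frozen}
\omega_t-\Delta\omega=\nabla\times(\dv G_0+f),\qquad |G_0|+|g|+d|f|\le C\delta d^\eps\Psi.
\end{equation}
This yields a gradient estimate without the pressure, by the vorticity argument of \cite{DP,DLW}.

\begin{lemma}\label{cacc}
If $u$ is normalized and $\delta\le\delta(n)$, then $\|d\,\Psi\|_{\Sigma_{3r/4}((-1,1))}\le C(n)\|u\|_{\Sigma_r}$ for $0<r\le2$.
\end{lemma}

\begin{proof}
On $O=\Sigma_r\cap\{d>0\}$ put $\ell=\frac1{100}\min\{d,\,r-d,\,(2-|t|)^{1/2}\}$. For $P\in O$ and $s=\ell(P)$, the cylinder $Q_{4s}(P)$ lies in $O$, and on it $d\ge s$ and $\ell$ is comparable to $s$. Apply Lemma \ref{const}(iii) to $Du$, using \eqref{divcurl}, and then to $\omega$, using \eqref{frozen}:
\[
\|Du\|_{Q_s}\le C\big(\|\omega\|_{Q_{2s}}+s^{-1}\|u\|_{Q_{2s}}\big)\le C\delta\|Du\|_{Q_{4s}}+Cs^{-1}\|u\|_{Q_{4s}}.
\]
By Lemma \ref{cover}, $\|\ell Du\|_O\le C\delta\|\ell Du\|_O+C\|u\|_O$. The first term on the right is finite and can be absorbed. Finally, $\ell\ge d/300$ on $\Sigma_{3r/4}((-1,1))$.
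\end{proof}

Since $d$ need not be differentiable in time, we regularize it. Fix a mollifier $\vartheta\ge0$ supported in $(-\frac12,\frac12)$.

\begin{lemma}\label{dist}
Let $\gamma$ satisfy $(H_2)$ on $(-2,2)$ with $M=\delta$ small. There is a smooth function $\rho$ on $\{0<d<2,\ |t|<\frac32\}$ such that, for $j=0,1,2$,
\begin{equation}\label{rho}
|D^j(\rho-d)|\le C\delta d^{1+\eps-j},\qquad |D^j\rho_t|\le C\delta d^{\eps-1-j},
\end{equation}
where $C$ depends only on $n$. If $\gamma$ is constant, then $\rho=d$.
\end{lemma}

\begin{proof}
Put $\gamma_k(t)=\int\gamma(t-4^{-k}s)\vartheta(s)\,ds$ and $\rho_k=|x-\gamma_k(t)|$ for $k\ge0$. Then $|\gamma_k-\gamma|\le\delta2^{-k(1+\eps)}$ and $|\gamma_k'|\le C\delta2^{k(1-\eps)}$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
\rho=\rho_0+\sum_{k\ge1}\chi(2^k\rho_k)(\rho_k-\rho_{k-1}).
\]
Near a point where $2^{-m}\le d<2^{1-m}$, the factor $\chi(2^k\rho_k)$ is $1$ for $k\le m-2$ and $0$ for $k\ge m+2$. With $l=\max\{m-2,0\}$ we thus have there
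\[
\rho=\rho_l+\sum_{k=l+1}^{m+1}\chi(2^k\rho_k)(\rho_k-\rho_{k-1}).
\]
For $l\le k\le m+1$, $2^{-k}$ is comparable to $d$, so $\rho_k$ satisfies \eqref{rho}. Leibniz' rule completes the proof.
\end{proof}

We always take $\delta$ so small that $\rho/d$ and $|D\rho|$ lie in $[\frac34,\frac43]$.

\section{Bound for the vanishing order}

This section proves Theorem \ref{order}. In view of the normalization in Section 2, the statement needed is the following.

\begin{theorem}\label{three}
There are $\delta,\theta,\tau_0>0$, depending only on $n$ and $\eps$, such that every normalized solution satisfies
\[
\|u\|_{\Sigma_\theta((-\frac12,\frac12))}\le r^{-4\tau}\|u\|_{\Sigma_r}+e^{-\tau}\|u\|_{\Sigma_2}
\]
for all $0<r\le\frac18$ and $\tau\ge\tau_0$.
\end{theorem}

Away from the curve $A$ need not be isotropic. To continue $u$ there, we prove a second statement at the same time.

\begin{theorem}\label{weak}
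There is $\delta=\delta(n,\lambda,\eps)>0$ with the following property. Let $\gamma\equiv0$ and $u,Du\in L_2(\Sigma_2)$. Assume \eqref{vort}, $(H_1)$, and $(H_2)$, $(H_4)$ with $M=\delta$ in $\Sigma_2$. If $u=0$ in $B_{1/16}\times(-2,2)$, then $u=0$ in $B_{1/4}\times(-\frac12,\frac12)$.
\end{theorem}

We refer to the settings of these two theorems as Case I and Case II. In Case I, $(H_1)$ holds with $\lambda=\frac12$. Define
\[
\text{Case I: }\ h(\rho)=-\log\rho+\frac{\rho^\eps}{2\eps},\quad r_*=0;\qquad\quad
\text{Case II: }\ h(\rho)=\rho^{-\beta},\quad r_*=\tfrac1{32},
\]
where $\beta=\beta(n,\lambda)\ge1$ will be fixed in Lemma \ref{carl}. In both cases put
\[
W=e^{\tau h(\rho)},\qquad\kappa=\rho^\eps,\qquad U=\{r_*/2<\rho<1,\ |t|<\tfrac32\},\qquad U_0=U\cap\{r_*\le\rho\le\tfrac12,\ |t|\le1\}.
\]
On $U$ we have $h>0$, $-C\le\rho h'\le-\frac12$ and $\rho e^h\le C$. Here and below, $C$ depends only on $n,\lambda,\eps$. Both theorems follow from one weighted inequality.

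\begin{proposition}\label{key}
There are $\delta$, $\tau_0$ and $C$, depending only on $n,\lambda,\eps$, such that in both cases, for $\tau\ge\tau_0$ and every positive $r\in[r_*,\frac1{32}]$,
\[
\|Wu\|_{\{2r<\rho<\frac14,\,|t|<\frac12\}}\le Ce^{\tau h(r)}\|\Psi\|_{\{r<\rho<2r,\,|t|<1\}}+Ce^{\tau h(1/4)}\|\rho\Psi\|_{\{r<\rho<\frac12,\,|t|<1\}}.
\]
\end{proposition}

\begin{remark}
Singular spatial weights for scalar parabolic equations go back to Escauriaza and Vessella \cite{EV}. Convexified weights and smoothing of coefficients that are rough in time are used in \cite{KT}. Lemma \ref{neg} below follows the duality method of \cite{IY}.
\end{remark}

We smooth $A$ in time at the scale $(\rho/\tau)^2$:
\[
A_\tau(x,t)=\int A\big(x,t-\tau^{-2}\rho(x,t)^2s\big)\vartheta(s)\,ds.
\]
The mollification of $A$ at a fixed scale $\ell$ has spatial gradient $O(\delta)$, and its derivatives in $t$ and $\ell$ are $O(\delta\ell^{-1/2})$. The chain rule and \eqref{rho} give, in $U$,
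\begin{equation}\label{Atau}
|A-A_\tau|\le\delta\rho/\tau,\qquad|DA_\tau|\le C(n)\delta,\qquad|\partial_tA_\tau|\le C(n)\delta\tau/\rho.
\end{equation}
In the next two lemmas
\[
L=\sigma\partial_t-\dv(\cA D\,\cdot\,),\qquad\text{where }(\sigma,\cA)=(1,A_\tau)\text{ or }(0,\Id),
\]
and $W_m=\rho^mW$ with $0\le m\le1$.

\begin{lemma}\label{carl}
For suitable $\beta$, small $\delta$ and large $\tau$, every $z\in C_c^\infty(U)$ satisfies
\begin{equation}\label{carleq}
\|(\kappa/\tau)^{1/2}W_mz\|\le C\|(\rho/\tau)^2W_mLz\|.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho W_m=e^{\varphi(\rho)}$, $w=e^\varphi z$, $k=-\rho\varphi'$ and $K=-\rho k'$. Thus $k=-\tau\rho h'-1-m$, while $K=\eps\tau\kappa/2$ in Case I and $K=\tau\beta^2\rho^{-\beta}$ in Case II. Once $\beta$ is fixed and $\tau$ is large, $k$ is comparable to $\tau$, $K$ is comparable to $\tau\kappa$, $K\le k^2$ and $\rho|K'|\le CK$. Put
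\[
\langle\xi,\xi'\rangle=\cA\xi\cdot\xi',\qquad q=\langle D\rho,D\rho\rangle,\qquad X=\rho\cA D\rho,\qquad V=k^2q\rho^{-2}.
\]
All errors will be measured by
\[
\mathfrak e=k\big(|q-1|+|DX-\Id|+\rho|Dq|+\rho|D\cA|+\rho|\rho_t|+\rho^2|D\rho_t|\big)+\rho^2|\cA_t|,
\]
and the constants in $O(\mathfrak e)$ depend only on $n$ and $\lambda$.

In Case I we have $|\cA-\Id|\le C\delta\rho$, $|Dd|=1$, $D^2d\,Dd=0$ and $D(d\,Dd)=\Id$. Hence \eqref{rho} and \eqref{Atau} give $\mathfrak e\le C\delta\tau\kappa\le C\delta K$. In Case II, $\rho=|x|$ and $\mathfrak e\le C(n,\lambda)K/\beta$. By taking $\delta$ small, or $\beta$ large, we therefore have
\begin{equation}\label{small}
\mathfrak e\le c_1K,
\end{equation}
where $c_1=c_1(n,\lambda)$ is as small as needed below.

Since $\cA D\varphi=-k\rho^{-2}X$,
\[
e^\varphi Lz=\sigma w_t-\dv(\cA Dw)-Vw-2k\rho^{-2}X\cdot Dw+\big(\dv(\cA D\varphi)-\sigma\varphi_t\big)w.
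\]
Here $\rho^2\dv(\cA D\varphi)=-k\dv X+(2k+K)q=-(n-2)k+Kq+O(\mathfrak e)$ and $\rho^2\varphi_t=O(\mathfrak e)$. Define
\[
Zw=X\cdot Dw+\tfrac{n-2}2w,\qquad Sw=-\dv(\cA Dw)-Vw,\qquad Pw=\sigma w_t+\rho^{-2}(-2kZw+2Kqw).
\]
Then
\begin{equation}\label{split}
|e^\varphi Lz-Sw-Pw|\le CK\rho^{-2}|w|.
\end{equation}
Let $\mathcal E=\iint K(|Dw|^2+k^2\rho^{-2}w^2)$. With $Y=kX$ and $c=2Kq-(n-2)k$, we have
\[
\iint\rho^2Sw\,Pw=I_1+\sigma I_2,\qquad I_1=\iint Sw\,(-2Y\cdot Dw+cw),\quad I_2=\iint\rho^2w_t\,Sw.
\]

We first estimate $I_1$. Integration by parts gives
\begin{align*}
I_1=\iint\Big[&(\dv Y+c)\langle Dw,Dw\rangle-2(\cA Dw)^iD_iY^lD_lw+Y^lD_l\cA\,Dw\cdot Dw\\
&+w\langle Dc,Dw\rangle-\big(V\dv Y+Y\cdot DV+cV\big)w^2\Big].
\end{align*}
Moreover $|Dc|\le CK/\rho$, $Y^lD_l\cA=O(\mathfrak e)$, and
\begin{gather*}
D_iY^l=k\delta_{il}-KD_i\rho\,(\cA D\rho)^l+O(\mathfrak e),\qquad\dv Y=nk-Kq+O(\mathfrak e),\\
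Y\cdot DV=V\big(-2k-2Kq+O(\mathfrak e)\big).
\end{gather*}
The terms of size $k$ cancel, and
\[
I_1=\iint\Big[\big(Kq+O(\mathfrak e)\big)\big(\langle Dw,Dw\rangle+Vw^2\big)+2K\langle D\rho,Dw\rangle^2+w\langle Dc,Dw\rangle\Big].
\]
The last term contributes at most $C\mathcal E/\tau$ in absolute value. By \eqref{small}, $I_1\ge c_0\mathcal E$ for large $\tau$, with $c_0=c_0(n,\lambda)>0$.

Now let $\sigma=1$. Integration by parts gives
\[
I_2=\iint\Big[2w_tX\cdot Dw-\tfrac12(\rho^2\cA)_tDw\cdot Dw+\tfrac12(k^2q)_tw^2\Big].
\]
We have $(\rho^2\cA)_t=O(\mathfrak e)$, $(k^2q)_t=O(\mathfrak e)k^2\rho^{-2}$ and $\iint ww_t=0$. Thus $I_2\ge\iint2w_tZw-C(n,\lambda)c_1\mathcal E$. Since $k\ge1$, the definition of $P$ and Young's inequality yield
\[
2w_tZw=2Pw\,Zw+\frac{4k(Zw)^2-4Kqw\,Zw}{\rho^2}\ge-\frac12\rho^2(Pw)^2-\frac{2K^2q^2w^2}{\rho^2}.
\]
Note that $\iint K^2\rho^{-2}w^2\le C\mathcal E/\tau$.

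For both values of $\sigma$, small $c_1$ and large $\tau$, we conclude that
\[
\|\rho(Sw+Pw)\|^2\ge\|\rho Pw\|^2+2I_1+2\sigma I_2\ge c_0\mathcal E.
\]
By \eqref{split}, $\mathcal E\le C\|\rho e^\varphi Lz\|^2+C\mathcal E/\tau$. Hence $\|\tau^{3/2}\kappa^{1/2}W_mz\|\le C\|\rho^2W_mLz\|$, which is \eqref{carleq}.
\end{proof}

The right-hand side of the vorticity equation contains two derivatives, so we extend \eqref{carleq} to such data.

\begin{lemma}\label{neg}
Let $y,F_0,F_1,F_2\in L_2$ have compact support in $U_0$, and let $Ly=\sum_{j=0}^2\dv^jF_j$. For $\beta,\delta$ as in Lemma \ref{carl} and large $\tau$,
\[
\|(\kappa/\tau)^{1/2}W_my\|\le C\sum_{j=0}^2\|(\rho/\tau)^{2-j}W_mF_j\|.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $H$ and put $y^*=(\kappa/\tau)W_m^2y$. By Lemma \ref{carl},
\[
\Big|\iint y^*z\Big|\le CH\|(\rho/\tau)^2W_mLz\|\qquad\text{for all }z\in C_c^\infty(U).
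\]
The Hahn--Banach theorem gives $\psi$ with
\[
-\sigma\psi_t-\dv(\cA D\psi)=y^*\ \text{ in }U,\qquad\|(\tau/\rho)^2W_m^{-1}\psi\|_U\le CH.
\]
Let $\ell=d/\tau$. For large $\tau$ the cylinders $Q_{4\ell}$ centered in $U_0$ lie in $U$. On each of them $\rho$ and $W_m$ vary by bounded factors, because $\rho|D\log W_m|+\rho^2|\partial_t\log W_m|\le C\tau$. Also $\|W_m^{-1}y^*\|\le H$. Lemmas \ref{w22} and \ref{cover} therefore give
\[
\sum_{j=0}^2\|(\tau/\rho)^{2-j}W_m^{-1}D^j\psi\|_{U_0}\le CH.
\]
By Lemma \ref{w22} and density, $\psi$ can be used as a test function in the equation for $y$. Thus
\[
H^2=\iint yy^*=\sum_j(-1)^j\iint F_j\cdot D^j\psi\le CH\sum_j\|(\rho/\tau)^{2-j}W_mF_j\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put
\[
\Lambda=\kappa\Big(\frac{|u|}\rho+\frac{|Du|}\tau\Big),\qquad L=\partial_t-\dv(A_\tau D\,\cdot\,).
\]
In \eqref{vort} write $A=A_\tau+(A-A_\tau)$ and use $D_l\dv(A_\tau Du)=\dv(A_\tau DD_lu)+\dv(D_lA_\tau\,Du)$. We obtain $L\omega=\dv^2F_2+\dv F_1$ in $U$, where
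\[
|F_2|\le C\big(|G|+|A-A_\tau||Du|\big),\qquad|F_1|\le C\big(|f|+|DA_\tau||Du|\big).
\]
By $(H_4)$, \eqref{Atau} and $\rho\le\kappa$,
\begin{equation}\label{data}
|F_2|+(\rho/\tau)|F_1|+|g|\le C\delta\Lambda.
\end{equation}

Let $\zeta(\rho)$ be a smooth cutoff supported in $[r,\frac12]$ and equal to $1$ on $[2r,\frac14]$, with $|\zeta^{(j)}|\le C\rho^{-j}$. Set
\[
\xi(t)=\min\{1,2(1-|t|)_+\},\qquad\chi=\xi(t)^\tau\zeta(\rho).
\]
Let $\Psi_0$ equal $\Psi$ where $|t|<1$ and $\rho\in(r,2r)\cup(\frac14,\frac12)$, and $0$ elsewhere. Denote the right-hand side of the proposition, without the factors $C$, by $\mathcal R$. Since $h$ is decreasing, $\|W\Psi_0\|\le C\mathcal R$.

We have
\[
L(\chi\omega)=\chi L\omega+\chi_t\omega-2\dv(\omega A_\tau D\chi)+\omega\dv(A_\tau D\chi).
\]
Move $\chi$ inside the derivatives in $\chi L\omega$. Then $L(\chi\omega)=\sum_{j=0}^2\dv^j\tilde F_j$, and by \eqref{data}
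\[
\sum_{j=0}^2(\rho/\tau)^{2-j}|\tilde F_j|\le C\delta\chi\Lambda+C\frac{\rho^2}\tau\xi^{\tau-1}\zeta|\omega|+C\Psi_0.
\]
The term $\Psi_0$ accounts for all derivatives of $\zeta$. Lemma \ref{neg} with $m=0$ gives
\begin{equation}\label{step}
\|(\kappa/\tau)^{1/2}W\chi\omega\|\le C\delta\|W\chi\Lambda\|+C\Big\|\frac{\rho^2}\tau\xi^{\tau-1}\zeta W\omega\Big\|+C\mathcal R.
\end{equation}
Where $\xi\ge\tau^{-1/4}\rho$ we have
\[
\frac{\rho^2}\tau\xi^{\tau-1}\zeta\le\tau^{-1/4}(\kappa/\tau)^{1/2}\chi,
\]
so this part of the middle term is absorbed for large $\tau$. Where $\xi<\tau^{-1/4}\rho$ we have
\[
\rho^2\xi^{\tau-1}W\le\rho\,\tau^{-(\tau-1)/4}(\rho e^h)^\tau\le\rho
\]
for large $\tau$, so this part is at most $C\mathcal R$. Hence \eqref{step} becomes
\begin{equation}\label{omega}
\|(\kappa/\tau)^{1/2}W\chi\omega\|\le C\delta\|W\chi\Lambda\|+C\mathcal R.
\end{equation}

Next let $v=\chi u$. By \eqref{data},
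\[
|\nabla\times v|+|\dv v|\le\chi|\omega|+C\delta\chi\Lambda+C\Psi_0.
\]
Differentiate \eqref{divcurl}, apply Lemma \ref{neg} to $Dv$ with $L=-\Delta$ and $m=\eps/2$, and multiply by $\tau^{-1/2}$. Together with \eqref{omega} this gives
\begin{equation}\label{Dv}
\|(\kappa/\tau)WDv\|\le C\big\|(\kappa/\tau)^{1/2}W(|\nabla\times v|+|\dv v|)\big\|\le C\delta\|W\chi\Lambda\|+C\mathcal R.
\end{equation}
Since $\rho h'\le-\frac12$ and $|D\rho|\ge\frac34$, for large $\tau$ we have
\[
\dv\big(\kappa^2W^2\rho^{-1}D\rho\big)\le-\frac\tau2\kappa^2W^2\rho^{-2}.
\]
Multiplying by $|v|^2$ and integrating by parts, we get $\|\kappa\rho^{-1}Wv\|\le C\|(\kappa/\tau)WDv\|$. As $\chi\Lambda\le\kappa|v|/\rho+\kappa|Dv|/\tau+C\Psi_0$, it follows from \eqref{Dv} that
\[
\|W\chi\Lambda\|\le C\delta\|W\chi\Lambda\|+C\mathcal R.
\]
The norms are finite and $C$ does not depend on $\delta$. Fix $\delta$ with $C\delta\le\frac12$. Since $\Lambda\ge|u|$, the proposition follows.
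\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Choose $\theta\le\frac18$ with $h(2\theta)\ge\max\{h(\frac14)+2,\frac1{2\eps}\}$. On $\Sigma_\theta((-\frac12,\frac12))$ we have $\rho<2\theta$, and $\rho\le2r$ implies $d<3r$. Proposition \ref{key} and Lemma \ref{cacc} give, for $r\le\frac1{32}$,
\[
\|u\|_{\Sigma_\theta((-\frac12,\frac12))}\le(1+Cr^{-\tau-1})\|u\|_{\Sigma_{4r}}+Ce^{-2\tau}\|u\|_{\Sigma_2}.
\]
For large $\tau$ the two coefficients are at most $(4r)^{-4\tau}$ and $e^{-\tau}$. Rename $4r$ as $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $r=\frac1{32}$ in Proposition \ref{key}. The first term on the right vanishes. Divide by $e^{\tau h(1/4)}$ and let $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Normalize $u$ as in Section 2, apply Theorem \ref{three}, and return to the original variables. With a smaller $\theta\le\frac18$ we get, for $r\le\theta R$ and $\tau\ge\tau_0$,
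\[
\|u\|_{\Sigma_{\theta R}(J_{\theta R})}\le C(r/R)^{-4\tau}\|u\|_{\Sigma_r(J_R)}+Ce^{-\tau}\|u\|_{\Sigma_R(J_R)}.
\]
The left-hand side equals $e^{1-\mathcal N}\|u\|_{\Sigma_R(J_R)}$. If $\tau$ is a sufficiently large fixed multiple of $\mathcal N$, the last term is at most half of it, and \eqref{lower} follows.
\end{proof}

\section{Strong unique continuation}

In Theorem \ref{main} the rate of vanishing may depend on $t$ arbitrarily, whereas Theorem \ref{order} concerns norms integrated in time. The following theorem connects the two. Until the end of its proof, constants may depend on $u$.

\begin{theorem}\label{unif}
Let $u$ be a normalized solution such that $u(\cdot,t)$ vanishes to infinite order at $\gamma(t)$ for almost every $t$. Then $\|u\|_{\Sigma_r(J)}=O(r^N)$ for every $N$ and every interval $J\subset\subset(-2,2)$.
\end{theorem}

We prove it by iteration. Write $F\in\cM_\mu$ if, for every interval $J\subset\subset(-2,2)$,
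\[
\sup_{0<r\le1}r^{-\mu}\|F\|_{\Sigma_r(J)\setminus\Sigma_{r/2}(J)}<\infty.
\]
For $\mu>0$ the shell may be replaced by $\Sigma_r(J)$. Each step rests on the next lemma, whose proof subtracts Taylor polynomials from potentials as in \cite{H,CK}.

\begin{lemma}\label{taylor}
Let $u$ be as in Theorem \ref{unif} and let $y$ be a component of $\omega$ or $Du$. Let $\mu>0$ with $2\mu\notin\mathbb Z$. If $\mathcal H_\sigma y=\dv^2F$ in $\Sigma_1$ and $F\in\cM_\mu$, then $y\in\cM_\mu$.
\end{lemma}

\begin{proof}
Fix $J\subset\subset J'\subset\subset(-2,2)$. Put $r_k=2^{-k}$ and choose $k_0\ge0$ with $r_{k_0}^2<\operatorname{dist}(J,\partial J')$. For $k>k_0$, let $z_k$ be given by Lemma \ref{const}(i) for the restriction of $F$ to $\Sigma_{r_k}(J')\setminus\Sigma_{r_{k+1}}(J')$. Put $z_{k_0}=y-\sum_{k>k_0}z_k$. Then, for all $k\ge k_0$,
\[
\|z_k\|_{\Sigma_1(J')}\le Cr_k^\mu,\qquad\mathcal H_\sigma z_k=0\ \text{ in }\Sigma_{r_k/2}(J').
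\]
By $(H_2)$, $\Sigma_{r_k/16}(J)$ is covered by cylinders $Q_{r_k/8}$ centered on the curve whose doubles lie in $\Sigma_{r_k/2}(J')$ and have bounded overlap. Lemma \ref{const}(ii) gives
\begin{equation}\label{sup}
\int_J\sup_{B_{r_k/16}(\gamma(t))}|D^jz_k|^2\,dt\le C_jr_k^{2\mu-n-2j}.
\end{equation}

If $\mu>n/2$, let $m$ be the integer part of $\mu-n/2$, and let $P_k(\cdot,t)$ be the Taylor polynomial of degree $m$ of $z_k(\cdot,t)$ at $\gamma(t)$. If $\mu<n/2$, let $m=-1$ and $P_k=0$. By \eqref{sup},
\begin{align*}
\|z_k-P_k\|_{\Sigma_r(J)}&\le Cr_k^\mu(r/r_k)^{m+1+n/2}&&\text{if }r\le r_k/16,\\
\|P_k\|_{\Sigma_r(J)}&\le Cr_k^\mu(r/r_k)^{m+n/2}&&\text{if }r>r_k/16\text{ and }m\ge0.
\end{align*}
By \eqref{sup} again, the coefficients of $P=\sum_kP_k$ converge in $L_2(J)$. Sum the first bound over $r_k\ge16r$. Over the remaining $k$, sum the second bound and the bound for $\|z_k\|$. The sums are geometric, and
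\begin{equation}\label{exp}
\|y-P\|_{\Sigma_r(J)}\le Cr^\mu.
\end{equation}

It remains to show that $P=0$ when $m\ge0$. Since $\mu>m+n/2$, \eqref{exp} gives $\sum_lr_l^{-2m-n}\|y-P\|^2_{\Sigma_{r_l}(J)}<\infty$. Hence, for almost every $t\in J$,
\[
\|(y-P)(\cdot,t)\|_{B_{r_l}(\gamma(t))}=o(r_l^{m+n/2}).
\]
Fix such a $t$ at which $u$ vanishes to infinite order, and let $\phi\in C_c^\infty(B_1)$. One integration by parts shows that $\int y(\gamma(t)+rx,t)\phi(x)\,dx=O(r^N)$ for every $N$. Therefore
\[
r\mapsto\int P(\gamma(t)+rx,t)\phi(x)\,dx
\]
is a polynomial of degree at most $m$ which is $o(r^m)$ along $r=r_l$. It must vanish. As $\phi$ is arbitrary, $P(\cdot,t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
The Sobolev and H\"older inequalities on each time slice give $\Psi\in\cM_\mu$ for every $\mu<0$. It is therefore enough to prove that
\begin{equation}\label{iter}
\Psi\in\cM_\mu,\quad\mu>-\eps/2\qquad\Longrightarrow\qquad\Psi\in\cM_{\mu+\eps/2}.
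\end{equation}
Choose $\mu'\in(\mu+\eps/2,\mu+\eps)$ with $2\mu'\notin\mathbb Z$; then $\mu'>0$. By \eqref{frozen}, $G_0,g\in\cM_{\mu'}$ and $f\in\cM_{\mu'-1}$. Define
\[
G_1(\gamma(t)+x,t)=\int_0^1f(\gamma(t)+sx,t)\otimes x\;s^{n-1}\,ds.
\]
Then $\dv G_1=f$ in $\Sigma_1$. This is clear for smooth $f$, and it extends by density because $f\mapsto G_1$ is bounded on $L_1$ of each ball centered at $\gamma(t)$. By Minkowski's inequality,
\[
\|G_1\|_{\Sigma_r(J)\setminus\Sigma_{r/2}(J)}\le Cr\int_0^1s^{n/2-1}(sr)^{\mu'-1}\,ds\le Cr^{\mu'}.
\]
Thus $\mathcal H_1\omega=\nabla\times\dv(G_0+G_1)$ with $G_0+G_1\in\cM_{\mu'}$, and Lemma \ref{taylor} gives $\omega\in\cM_{\mu'}$. By \eqref{divcurl}, $\mathcal H_0Du=\dv^2F$ with $|F|\le C(|\omega|+|g|)$. A second application of Lemma \ref{taylor} gives $Du\in\cM_{\mu'}$.

Let $c_k(t)$ be the mean of $u(\cdot,t)$ over $B_{r_k}(\gamma(t))$, where $r_k=2^{-k}$. By Poincar\'e's inequality,
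\[
\|u-c_k\|_{\Sigma_{r_k}(J)}\le Cr_k^{\mu'+1},\qquad\|c_k-c_{k+1}\|_J\le Cr_k^{\mu'+1-n/2}.
\]
The last exponent is not zero. If it is positive, sum from $k$ to infinity and use that $c_k(t)\to0$ almost everywhere. If it is negative, sum from $0$ to $k$. In both cases $\|c_k\|_J\le Cr_k^{\mu'+1-n/2}$. Hence $\|u\|_{\Sigma_{r_k}(J)}\le Cr_k^{\mu'+1}$, so $\Psi\in\cM_{\mu'}$. This proves \eqref{iter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t_0\in(0,T)$. By normalization and Theorem \ref{unif}, for small $R$ we have $\|u\|_{\Sigma_r(J_R)}=O(r^N)$ for every $N$. So \eqref{lower} cannot hold, and $u=0$ in $\Sigma_{\theta R}(J_{\theta R})$. There are thus an open interval $J\ni t_0$, $J\subset\subset(0,T)$, and $s_0>0$ such that
\[
u=0\quad\text{in }\Sigma_{2s_0}(J)\supset B_{s_0}(\gamma(t_0))\times J.
\]
It follows from $(H_4)$ that, for some $M'$,
\begin{equation}\label{bdd}
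|f|\le M'(|u|+|Du|),\qquad|G|+|g|\le M'|u|\qquad\text{in }\Omega\times J.
\end{equation}

Let $x_*\in\Omega$ and join $\gamma(t_0)$ to $x_*$ by a polygonal path in $\Omega$, of length $l$. Let $s\le s_0$ be small. By $(H_2)$ and \eqref{bdd}, the parabolic dilation with unit length $16s$, centered at any point $x$ of the path, produces coefficients as in Theorem \ref{weak}. Consequently, if $u=0$ in $B_s(x)\times(t_1,t_2)$ with $(t_1,t_2)\subset J$, then
\[
u=0\quad\text{in }B_{4s}(x)\times(t_1+512s^2,\,t_2-512s^2).
\]
We reach $x_*$ in at most $l/s+1$ steps. The total loss of time is $O(s)$, so for small $s$ the final interval still contains $t_0$. Hence $u=0$ near $(x_*,t_0)$, which is an arbitrary point of $\Omega_T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The difference $u=v^1-v^2$ satisfies \eqref{stokes} with $A=\Id$, $f=0$, $g=0$ and $G=-u\otimes v^1-v^2\otimes u$, so $|G|\le C|u|$. Lemma \ref{const}(iii) gives first $\omega\in L_{2,loc}$ and then, by \eqref{divcurl}, $Du\in L_{2,loc}$. Theorem \ref{main} applies with $\eps=2\alpha-1$.
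\end{proof}

\section{Counterexamples}

The first example is a shear flow built from a series of Tychonoff type. Its defect in the heat equation is supplied by a uniform cross flow, which is active only for a small set of times.

\begin{proof}[Proof of Theorem \ref{ex}(i)]
For $j\ge1$ divide $[0,1]$ into $2^j$ equal cells, and place an interval of length $\eta4^{-j}$ in the middle of each. By rescaling two fixed bump functions, choose smooth $\beta_j,\phi_j\ge0$ supported in these intervals such that $\beta_j$ has mean $1$ on each cell and $\phi_j=1$ on $\operatorname{supp}\beta_j$. Their $k$-th derivatives are bounded by $C_k^j$, where $C_k$ also depends on $\eta$. Thus
\[
\phi=\sum_{j\ge1}2^{-j^{3/2}}\phi_j
\]
is smooth, and $E=\{t\in[0,1]:\phi(t)=0\}$ is compact with $|E|\ge1-\eta$.

Put $c_0=1$. Given $c_{j-1}$, define $b_j$ on each cell of generation $j$ as $\beta_j$ times the mean of $c_{j-1}$ over that cell, and set $c_j(t)=\int_0^t(c_{j-1}-b_j)$. Then $c_j$ vanishes at the endpoints of the cells, so $\sup|c_j|\le2^{1-j}\sup|c_{j-1}|$. Using $c_j'=c_{j-1}-b_j$ and induction on $k$, we get
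\[
|c_j^{(k)}|+|b_j^{(k)}|\le C_k^j2^{-j^2/2},\qquad|(b_j/\phi)^{(k)}|\le C_k^j2^{-j^2/2+(k+1)j^{3/2}}\qquad(j\ge1),
\]
where $b_j/\phi=0$ outside $\operatorname{supp}b_j$.

Let $\psi(s)=e^{-1/s}$ for $s>0$ and $\psi(s)=0$ for $s\le0$. It satisfies $|\psi^{(k)}|\le C^{k+1}(k!)^2$. Hence the series
\[
a=\sum_{j\ge0}c_j(t)\psi^{(2j)}(x_2),\qquad w=\sum_{j\ge1}\frac{b_j(t)}{\phi(t)}\psi^{(2j-1)}(x_2)
\]
converge uniformly with all derivatives, and
\[
a_t-\Delta a=-\sum_{j\ge1}b_j\psi^{(2j)}=-\phi D_2w.
\]
Therefore
\[
v^1=we_1+\phi(t)e_2,\quad p^1=-\phi'(t)x_2,\qquad v^2=(w-a)e_1,\quad p^2=0
\]
both solve \eqref{ns} with $\mathcal F=(\partial_t-\Delta)(w-a)e_1$. Their difference $ae_1+\phi e_2$ vanishes on $\{x_2\le0\}\times E$. On the other hand, $a\to1$ as $x_2\to\infty$, uniformly in $t$.
\end{proof}

The second example uses that $\Delta$ and $\dv(AD\,\cdot\,)$ are not proportional. For scalar elliptic operators this obstruction was found by Alinhac \cite{A}; see also \cite{CoK}.

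\begin{proof}[Proof of Theorem \ref{ex}(ii)]
After a rotation, $A$ is diagonal with entries $a_1>a_2$ in the first two places. It suffices to treat $n=2$, since a planar solution can be extended independently of the other variables. Put
\[
b=(a_1/a_2)^{1/4},\qquad z=x_1+ix_2,\qquad\zeta=b^{-1}x_1+ibx_2,\qquad q=\log(|\zeta|/|z|).
\]
Holomorphic functions of $\zeta$ are annihilated by $\dv(AD\,\cdot\,)$. The function $q$ is homogeneous of degree zero; it equals $\log b$ on the $x_2$-axis and $-\log b$ on the $x_1$-axis. Let $c=\frac13\log b$, and choose $\alpha\in(0,\frac12)$ so small that
\begin{equation}\label{alpha}
\cos(\alpha\pi)>e^{-2\alpha c}.
\end{equation}
With principal branches, define
\[
\Phi_1=\exp\big(-(z^2)^{-\alpha}\big)\quad(x_1\ne0),\qquad\Phi_2=\exp\big(-(-\zeta^2)^{-\alpha}\big)\quad(x_2\ne0).
\]
Writing $s=|z|^{-2\alpha}$, we have
\begin{equation}\label{size}
s\cos(\alpha\pi)\le-\log|\Phi_1|\le s,\qquad se^{-2\alpha q}\cos(\alpha\pi)\le-\log|\Phi_2|\le se^{-2\alpha q}.
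\end{equation}
Near $0$, each derivative of $\Phi_i$ is bounded by $|\Phi_i|$ times a power of $1/|z|$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,c]$ and to $0$ on $[2c,\infty)$. Define the stream function, velocity and pressure by
\[
\psi=\chi(q)\operatorname{Re}\Phi_1+\chi(-q)\operatorname{Re}\Phi_2,\qquad u=(-D_2\psi,D_1\psi),\qquad p=\chi(q)\dv(AD\operatorname{Im}\Phi_1).
\]
By \eqref{size} they are smooth and vanish to infinite order at $0$. Clearly $\dv u=0$.

Let $f=-\dv(ADu)+\nabla p$. The Cauchy--Riemann equations give $(-D_2,D_1)\operatorname{Re}\Phi_1=\nabla\operatorname{Im}\Phi_1$. Hence $\Phi_1$ contributes to $f$ only in $S_1=\{c\le q\le2c\}$. Likewise $\Phi_2$ contributes only in $S_2=\{-2c\le q\le-c\}$. By \eqref{alpha} and \eqref{size}, there is $c'>0$ with
\[
|\Phi_1|\le e^{-c's}|\Phi_2|\ \text{ in }S_1,\qquad|\Phi_2|\le e^{-c's}|\Phi_1|\ \text{ in }S_2.
\]
Also $|\nabla\operatorname{Re}\Phi_i|\ge C^{-1}|z|^{-1-2\alpha}|\Phi_i|$. For small $|z|>0$ we deduce that $|u|\ge|\Phi_2|$ in $S_1$ and $|u|\ge|\Phi_1|$ in $S_2$. In particular $0\in\operatorname{supp}u$.

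Set $V=f\otimes u/|u|^2$ in $S_1\cup S_2$ and $V=0$ elsewhere. Then $f=Vu$, and $V$ is smooth in a punctured ball because $u\ne0$ on the support of $f$ there. Each derivative of $V$ is $O(|z|^{-C}e^{-c's})$, so $V$ extends smoothly to the origin.
\end{proof}

\end{document}
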